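\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, bm, mathtools}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Nr}{\mathbf{Nr}}

\newcommand*\A{\mathbb{A}}
\newcommand*\R{\mathbb{R}}
\newcommand*\Q{\mathbb{Q}}
\newcommand*\E{\mathbb{E}}
\renewcommand*\P{\mathbb{P}}
\newcommand*\Lcal{\mathcal{L}}
\newcommand*\Ocal{\mathcal{O}}
\newcommand*\dd{\mathrm{d}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Slicing $p$-adic algebraic manifolds by counting balls}
\author{Claude}
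\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
El Maazouz and Kaya showed how to integrate over an algebraic manifold defined
over a non-archimedean local field, and how to sample from it, by means of
random linear slices. We give a short proof of their theorems, affine and
projective, in every characteristic. The proof counts the small balls of the
manifold that a slice meets. It uses no area or coarea formula, no form of
Sard's theorem, and no $q$-series.
\end{abstract}

\maketitle

\section{Introduction}

Probabilistic questions about polynomial equations over the $p$-adic numbers
often come down to counting the points in which a manifold meets a random
linear space. Evans \cite{Evans06} began the study of the zeros of random
$p$-adic polynomial systems. Kulkarni and Lerario \cite{KL} proved a Crofton
formula in projective space over $\Q_p$, and B\"urgisser, Kulkarni and Lerario
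\cite{BKL} extended it to homogeneous spaces over non-archimedean local fields
of characteristic zero. Following the work of Breiding and Marigliano \cite{BM}
over $\R$, El Maazouz and Kaya \cite{EK} found a weighted formula of this kind
for affine manifolds and turned it into an exact sampling method.

The proof in \cite{EK} applies the coarea formula of \cite{BKL} to the manifold
of pairs formed by a linear space and a point of its intersection with the
given manifold. Behind the coarea formula lies Sard's theorem, which disposes
of the linear spaces that are not transverse.\footnote{The paper \cite{BKL}
assumes characteristic zero. For Sard's theorem in positive characteristic, see
\cite[Theorem 2.5]{TVVW} and \cite[Appendix A]{LS}.} The constant in the
formula is computed from the distribution of the determinant of a random matrix
\cite{Evans02} and the $q$-binomial theorem. The projective case needs a second
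argument, with its own Jacobians.

In this paper we prove the same theorems without these tools. We cut the
manifold into balls of radius $q^{-r}$, where $q$ is the size of the residue
field, and record only which balls the slice meets. Two observations then do
the work. First, the number of balls met \emph{increases} with $r$ to the
number of intersection points, for every slice, transverse or not. Second, on a
manifold of dimension $n$, a given ball is met with probability \emph{at most}
$q^{-rn}$, which is its volume. By monotone and bounded convergence, it remains
to find the limit of the ratio of this probability to the volume at one fixed
point, and this is linear algebra. The constant turns out to be the proportion
of points of a finite projective space that lie off a hyperplane, and the
projective theorems follow from the affine ones.

The closest earlier argument that we know is in the introduction of
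\cite{Evans06}, where Evans counts zeros through small balls and the measures
of their images. He presents this as a heuristic, with the interchanges of
limits left unjustified, and proves his theorem through an area formula
\cite[Proposition 2.3]{Evans06}. The two observations above let the count
itself serve as a proof. Counting a fibre by finer and finer partitions is a
classical device of Banach \cite{Banach}; see also \cite[2.10.10]{Federer}.
Comparing a small piece of a $p$-adic manifold with its tangent space is a main
idea of \cite{KL}. Other borrowed steps are credited, and proved, where they
occur.

\subsection{The setup}

Throughout, $K$ is a non-archimedean local field of any characteristic, with
valuation ring $\Ocal$, uniformizer $\varpi$ and residue field $k$ of size $q$.
We give each $K^m$ the maximum norm and the Haar measure $\mu$ with
$\mu(\Ocal^m)=1$. A random matrix is called \emph{uniform} if its entries are
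independent and uniformly distributed in $\Ocal$.

An \emph{affine algebraic manifold} $X\subset\A^N=K^N$ of dimension $n$ is the
set of $K$-points of a smooth irreducible closed subvariety of that dimension.
We take $n\geq1$, since for $n=0$ there is nothing to prove. The \emph{volume
measure} $\mu_X$ is the Borel measure whose value on a compact open
set\footnote{In \cite{EK} the formula is written for open sets. As in
\cite{KL}, we apply it to compact open sets, which determine the measure.}
$V\subset X$ is
\begin{equation}\label{eq:volume}
\begin{split}
\mu_X(V)&=\lim_{r\to\infty}q^{r(N-n)}\,\mu(V+\varpi^r\Ocal^N)\\
&=\lim_{r\to\infty}q^{-rn}\,\#\{\text{balls of radius $q^{-r}$ that meet }V\}.
\end{split}
\end{equation}

For $A\in K^{n\times N}$ and $b\in K^n$, put
$\Lcal_{A,b}=\{x\in\A^N\colon Ax=b\}$. To a function $f\colon X\to\R$ we attach
the weighted sum
\[
\overline f(A,b)=\sum_{x\in X\cap\Lcal_{A,b}}w_X(x)f(x),
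\]
which is read as $0$ if the intersection is empty or infinite. Here
$w_X\colon X\to\R_{>0}$ is the explicit weight function of \cite{EK}, recalled
in Definition~\ref{def:weight}.

\subsection{Main results}

The following are the two main theorems of \cite{EK}. In both, $X\subset\A^N$
is an affine algebraic manifold of dimension $n$.

\begin{theorem}[El Maazouz--Kaya]\label{thm:integral}
If $(\bm A\mid\bm b)$ is a uniform $n\times(N+1)$ matrix, then every
$\mu_X$-integrable function $f\colon X\to\R$ satisfies
\[
\int_X f(x)\,\mu_X(\dd x)=\E\big[\,\overline f(\bm A,\bm b)\big].
\]
\end{theorem}

\begin{theorem}[El Maazouz--Kaya]\label{thm:sampling}
Suppose that $f\colon X\to\R_{\geq0}$ has integral $1$. Draw
$(\widetilde{\bm A},\widetilde{\bm b})$ from
$\Ocal^{n\times N}\times\Ocal^n$ with density $\overline f$ with respect to
Haar measure. Then draw $\bm\xi$ from
$X\cap\Lcal_{\widetilde{\bm A},\widetilde{\bm b}}$, giving the point $x$
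probability $w_X(x)f(x)/\overline f(\widetilde{\bm A},\widetilde{\bm b})$.
The law of $\bm\xi$ is $f(x)\,\mu_X(\dd x)$.
\end{theorem}

Both are proved in Section~\ref{sec:affine}. Their projective counterparts are
stated and deduced in Section~\ref{sec:projective}.

\subsection{Notation}

As in \cite{EK}, random objects are set in bold. The symbols below recur
throughout.

\medskip
\begin{center}
\begin{tabular}{rcl}
$\norm{x}$, $\val(x)$ &--& $\norm{x}=\max_i|x_i|=q^{-\val(x)}$, where
$|\varpi|=q^{-1}$.\\
$T_xX$ &--& The tangent space of $X$ at $x$, a linear subspace of $K^N$.\\
$X_r(x)$ &--& The ball $X\cap(x+\varpi^r\Ocal^N)$, for $x\in X$ and an integer
$r\geq0$.\\
$\bm\Lcal$ &--& The slice $\Lcal_{\bm A,\bm b}$, with $(\bm A\mid\bm b)$
uniform.\\
$c_n$ &--& The constant $(1-q^{-(n+1)})/(1-q^{-1})=q^{-n}\,\#\P^n(k)$.
\end{tabular}
\end{center}

\section{Background and preliminaries}

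\subsection{Standard facts}

Besides basic measure theory and the contraction principle, we use four
textbook facts.

\begin{enumerate}[label=(F\arabic*), leftmargin=3em]
\item\label{F:haar} A matrix $C\in\GL(m,K)$ scales Haar measure by $|\det C|$.
In particular, a uniform matrix stays uniform when multiplied by a fixed
element of $\GL(m,\Ocal)$.

\item\label{F:null} The zero set of a nonzero polynomial on $K^m$ has Haar
measure $0$.

\item\label{F:smith} (Smith normal form.) An $N\times n$ matrix of rank $n$ can
be written as $G_1\binom{D}{0}G_2$, with $G_1\in\GL(N,\Ocal)$,
$G_2\in\GL(n,\Ocal)$ and $D\in\GL(n,K)$ diagonal. Consequently every subspace
$T\subset K^N$ has an \emph{orthonormal basis}, that is, an $\Ocal$-basis of
$T\cap\Ocal^N$, and any such basis extends to a basis of $\Ocal^N$.

\item\label{F:ift} (Implicit function theorem \cite[Chapter 2]{Igusa}.) Let
$F\colon K^n\times K^m\to K^m$ be a polynomial map in the variables $(t,y)$,
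with $F(0,0)=0$ and $\partial F/\partial y$ invertible at $(0,0)$. Then, near
the origin, the zero set of $F$ is the graph $y=g(t)$ of a convergent power
series.
\end{enumerate}

\subsection{The weight function}

\begin{definition}[{\cite[Section 2.3]{EK}}]\label{def:weight}
Given $x\in X$, choose $U\in\GL(N,\Ocal)$ with
$Ux=(0,\dots,0,\varpi^{\val(x)})^\top$, where $\varpi^{\infty}=0$, and a matrix
$W\in\Ocal^{N\times n}$ whose columns are an orthonormal basis of $T_xX$. Put
$S_x=\diag(1,\dots,1,\varpi^{\max(0,-\val(x))})$ and take a Smith normal form
\begin{equation}\label{eq:smith}
S_xUW=G_1\begin{pmatrix}D\\0\end{pmatrix}G_2 .
\end{equation}
Then
\[
\Nr(X,x)=|\det D|
\qquad\text{and}\qquad
w_X(x)=c_n\,\frac{\max(1,\norm{x})^n}{\Nr(X,x)}.
\]
\end{definition}

Proposition~\ref{prop:hit} will show that the choices do not matter. If
$x\in\Ocal^N$, then $S_x$ is the identity and $UW$ extends to a matrix in
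$\GL(N,\Ocal)$, so $w_X(x)=c_n$.

The constant $c_n$ enters through the next lemma. The value is due to Evans
\cite{Evans06}. We obtain it as constants are usually obtained in integral
geometry, from the symmetry of the linear case; compare \cite{BKL,KL}.

\begin{lemma}\label{lem:det}
A uniform $n\times n$ matrix $\bm C$ satisfies $\E\,|\det\bm C|=1/c_n$.
\end{lemma}

\begin{proof}
Extend $\bm C$ to a uniform $n\times(n+1)$ matrix $(\bm C\mid\bm v)$. Almost
surely $\bm C$ is invertible, by \ref{F:null}, and \ref{F:haar} gives
$\E\,|\det\bm C|=P(\bm v\in\bm C\Ocal^n)$. The kernel of $(\bm C\mid\bm v)$ is
the line through $(\bm C^{-1}\bm v,-1)$. Reducing a generator of norm $1$
modulo $\varpi$ gives a point of $\P^n(k)$, whose last coordinate is nonzero
exactly when $\bm v\in\bm C\Ocal^n$. The law of this point is invariant under
the transitive action of $\GL(n+1,\Ocal)$, so it is uniform. The probability is
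therefore $q^n/\#\P^n(k)$.
\end{proof}

\subsection{Small balls on a manifold}

The next lemma is well known. For (i) see \cite[Section 2]{KL}, and for (ii)
see \cite[Lemma 2.2]{Evans06} or \cite[Lemma 3.4]{CRV}.

\begin{lemma}\label{lem:local}
Let $x\in X$, and let $W$ be as in Definition~\ref{def:weight}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all large $r$, the ball $X_r(x)$ is isometric to $\varpi^r\Ocal^n$.
\item Fix $A\in K^{n\times N}$ with $\det(AW)\neq0$. For all large $r$,
\[
A\,X_r(x)=Ax+\varpi^rAW\Ocal^n .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Complete $W$ to $(W\mid W')\in\GL(N,\Ocal)$ and write the points of $K^N$ as
$x+Wt+W'y$. The coordinates $(t,y)$ are isometric, and $T_xX=\{y=0\}$. By
smoothness and \ref{F:ift}, near $x$ the manifold is the graph of a convergent
series $y=g(t)=\sum_{|\alpha|\geq2}g_\alpha t^\alpha$. For
$s,t\in\varpi^r\Ocal^n$ we have
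$|s^\alpha-t^\alpha|\leq q^{-r(|\alpha|-1)}\norm{s-t}$, so the Lipschitz
constant of $g$ on $\varpi^r\Ocal^n$ is $O(q^{-r})$. For large $r$ it is at
most $1$, and
\[
\varphi(t)=x+Wt+W'g(t)
\]
is an isometry from $\varpi^r\Ocal^n$ onto $X_r(x)$. This proves (i).

For (ii), write $A\varphi(t)=Ax+AW(t+h(t))$, with $h=(AW)^{-1}AW'g$. For large
$r$ the map $h$, which fixes $0$, is a contraction of $\varpi^r\Ocal^n$ into
itself. Then $t\mapsto t+h(t)$ maps $\varpi^r\Ocal^n$ onto itself, because the
fixed point of $t\mapsto s-h(t)$ is a preimage of $s$.
\end{proof}

Call $X_r(x)$ a \emph{cell of level $r$} if it is isometric to
$\varpi^r\Ocal^n$. For each $s\geq r$, such a cell is the disjoint union of
$q^{(s-r)n}$ cells of level $s$. By \eqref{eq:volume}, its volume is $q^{-rn}$.
The cells form a countable basis of compact open sets of $X$, and any two are
nested or disjoint. Since levels are non-negative, the maximal cells partition
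$X$.

\subsection{Finiteness of the slices}

The following standard fact shows that the convention $\overline f=0$ on
infinite intersections has no effect. We use it for nothing else.

\begin{lemma}\label{lem:finite}
The set $X\cap\bm\Lcal$ is almost surely finite.
\end{lemma}

\begin{proof}
The variety $\A^{n\times N}\times X$ has dimension $nN+n$. So, for each $i$,
the $nN+n+1$ functions on it given by the entries of $A$, the entries of $Ax$
and the coordinate $x_i$ satisfy a relation $R_i(A,Ax,x_i)=0$, where $R_i$ is a
nonzero polynomial over $K$. By \ref{F:null}, the one-variable polynomial
$R_i(\bm A,\bm b,\cdot)$ is almost surely nonzero. The $i$-th coordinate of
every point of $X\cap\bm\Lcal$ is one of its roots.
\end{proof}

\section{Sampling from affine manifolds}\label{sec:affine}

We first identify the weight in terms of the probability
\[
p_r(x)=P\big(\bm\Lcal\cap X_r(x)\neq\emptyset\big)
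\]
that the slice meets a small ball. Since $X_r(x)$ is compact, this event is a
closed condition on $(\bm A,\bm b)$, and so it is measurable.

\begin{proposition}\label{prop:hit}
For every $x\in X$ we have $q^{rn}p_r(x)\leq1$ for all $r\geq0$, and
\[
\lim_{r\to\infty}q^{rn}p_r(x)=\frac1{w_X(x)}.
\]
\end{proposition}

\begin{proof}
The slice meets $X_r(x)$ exactly when $\bm b\in\bm AX_r(x)$. This set lies in
the ball $\bm Ax+\varpi^r\Ocal^n$, of measure $q^{-rn}$. That ball is contained
in $\Ocal^n$ if $\bm Ax\in\Ocal^n$, and is disjoint from $\Ocal^n$ otherwise.
Integrating over $\bm b$ first, we get
\[
q^{rn}p_r(x)=\E\Big[1_{\bm Ax\in\Ocal^n}\;q^{rn}\mu\big(\bm AX_r(x)\big)\Big],
\]
and the integrand lies in $[0,1]$. This proves the bound. As $W$ has rank $n$,
we have $\det(\bm AW)\neq0$ almost surely, by \ref{F:null}. So
Lemma~\ref{lem:local}(ii), \ref{F:haar} and bounded convergence give
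\begin{equation}\label{eq:limit}
\lim_{r\to\infty}q^{rn}p_r(x)=\E\big[1_{\bm Ax\in\Ocal^n}\,|\det(\bm AW)|\big].
\end{equation}

We evaluate this with the substitution used in \cite[Proposition 3.1]{EK}. The
event $\bm Ax\in\Ocal^n$ says that the last column of the uniform matrix
$\bm AU^{-1}$ is divisible by $\varpi^{\max(0,-\val(x))}$. It has probability
$\max(1,\norm{x})^{-n}$, and conditionally on it $\bm A=\bm BS_xU$ with $\bm B$
uniform. By \eqref{eq:smith} we then have $\bm AW=\bm CDG_2$, where $\bm C$
consists of the first $n$ columns of the uniform matrix $\bm BG_1$. By
Lemma~\ref{lem:det}, the right-hand side of \eqref{eq:limit} equals
$\max(1,\norm{x})^{-n}\,|\det D|/c_n=1/w_X(x)$.
\end{proof}

In particular, $w_X$ does not depend on the choices in
Definition~\ref{def:weight}. It is a Borel function, because each $p_r$ is
locally constant. We can now count.

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
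Let $V$ be a cell of level $r_0$. For $r\geq r_0$, let $\bm Z_r$ be the number
of cells of level $r$ in $V$ that meet $\bm\Lcal$. Each of these contains a
cell of level $r+1$ that meets $\bm\Lcal$, and finitely many distinct points
lie in distinct cells once $r$ is large. Hence $\bm Z_r$ increases to
$\#(V\cap\bm\Lcal)$. A cell of level $r$ has volume $q^{-rn}$ and $p_r$ is
constant on it, so
\[
\E[\bm Z_r]=\int_V q^{rn}p_r(x)\,\mu_X(\dd x).
\]
Let $r\to\infty$. Monotone convergence on the left, and
Proposition~\ref{prop:hit} with bounded convergence on the right, give
\begin{equation}\label{eq:crofton}
\E\big[\#(V\cap\bm\Lcal)\big]=\int_V\frac{\mu_X(\dd x)}{w_X(x)}.
\end{equation}

Both sides of \eqref{eq:crofton} are countably additive in $V$ and finite on
cells. The cells and the empty set form a $\pi$-system that generates the Borel
sets. By the $\pi$--$\lambda$ theorem, applied in each maximal cell, the count
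$\#(V\cap\bm\Lcal)$ is measurable and \eqref{eq:crofton} holds for every Borel
set $V\subset X$. By linearity and monotone convergence,
\[
\E\Big[\sum_{x\in X\cap\bm\Lcal}u(x)\Big]
=\int_X\frac{u(x)}{w_X(x)}\,\mu_X(\dd x)
\]
for every Borel function\footnote{By \eqref{eq:crofton}, the slice almost
surely misses any given $\mu_X$-null set. So functions that are measurable only
for the completion of $\mu_X$ are covered as well.} $u\geq0$. Apply this to the
positive and negative parts of $w_Xf$ and subtract. By Lemma~\ref{lem:finite},
the resulting sum is almost surely $\overline f(\bm A,\bm b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
By Theorem~\ref{thm:integral}, $\overline f$ is a probability density on
$\Ocal^{n\times N}\times\Ocal^n$. It is almost surely positive at
$(\widetilde{\bm A},\widetilde{\bm b})$, so $\bm\xi$ is well defined. Let
$V\subset X$ be a Borel set. Given
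$(\widetilde{\bm A},\widetilde{\bm b})=(A,b)$, the point $\bm\xi$ lies in $V$
with probability $\overline{1_Vf}(A,b)/\overline f(A,b)$. Since
$\overline{1_Vf}$ vanishes wherever $\overline f$ does, integrating against the
density $\overline f$ gives
\[
P(\bm\xi\in V)=\E\big[\,\overline{1_Vf}(\bm A,\bm b)\big]
=\int_Vf(x)\,\mu_X(\dd x),
\]
by Theorem~\ref{thm:integral} again.
\end{proof}

\begin{remark}
The weight has a closed form, which the proofs above do not need. If $\delta$
is the distance from $x$ to the linear subspace $T=T_xX$, then
\[
w_X(x)=c_n\,\frac{\max(1,\norm{x})^{n+1}}{\max(1,\delta)}.
\]
This is the ultrametric analogue of the real weight in \cite[Section 1]{BM}.
To see it, put $\Lambda=\Ocal^N+\Ocal x$, so that $S_xU\Lambda=\Ocal^N$. By
\eqref{eq:smith} we have $T\cap\Lambda=W(DG_2)^{-1}\Ocal^n$, and hence
$1/\Nr(X,x)=[T\cap\Lambda:T\cap\Ocal^N]$. This index is the order of the kernel
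of the surjection $\Lambda/\Ocal^N\to(\Lambda+T)/(\Ocal^N+T)$. Both modules are
generated by $x$, and their orders are $\max(1,\norm{x})$ and $\max(1,\delta)$.
\end{remark}

\section{Sampling from projective manifolds}\label{sec:projective}

Now let $X\subset\P^{N-1}$ be the set of $K$-points of a smooth irreducible
projective variety of dimension $n$. Projective space carries the Fubini--Study
ultrametric $d(x,y)=\norm{\tilde x\wedge\tilde y}$, where $\tilde x$ and
$\tilde y$ are representatives of norm $1$. In \cite[Section 4]{EK}, the volume
$\mu_X(V)$ is the limit of the measure of the $q^{-r}$-neighbourhood of $V$
divided by the measure of a ball of radius $q^{-r}$ in $\P^{N-1-n}$. With the
normalization used there, a ball of radius $q^{-r}<1$ in $\P^m$ has measure
$q^{-rm}$ \cite[Section 2]{KL}. So $\mu_X$ is again given by the second line of
\eqref{eq:volume}, which depends only on $V$ as a metric space.

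For $A\in K^{n\times N}$ and $f\colon X\to\R$, put
\[
\Lcal_A=\{x\in\P^{N-1}\colon Ax=0\}
\qquad\text{and}\qquad
\overline f(A)=\sum_{x\in X\cap\Lcal_A}f(x),
\]
where an empty or infinite intersection again gives $0$. The next statement
contains the two theorems of \cite[Section 4.2]{EK}.

\begin{theorem}[El Maazouz--Kaya]
Let $f\colon X\to\R$ be $\mu_X$-integrable.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\bm A$ is a uniform $n\times N$ matrix, then
\[
\int_Xf(x)\,\mu_X(\dd x)=c_n\,\E\big[\,\overline f(\bm A)\big].
\]
\item Suppose that $f\geq0$ has integral $1$. Draw $\widetilde{\bm A}$ from
$\Ocal^{n\times N}$ with density $c_n\overline f$. Then draw $\bm\xi$ from
$X\cap\Lcal_{\widetilde{\bm A}}$, giving the point $x$ probability
$f(x)/\overline f(\widetilde{\bm A})$. The law of $\bm\xi$ is
$f(x)\,\mu_X(\dd x)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider the chart $\iota\colon\A^{N-1}\to\P^{N-1}$, $y\mapsto(y:1)$. The set
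$Y=\iota^{-1}(X)$ is empty or is an affine algebraic manifold of dimension $n$.
Write $\bm A=(\bm A'\mid-\bm b)$. Then $(\bm A'\mid\bm b)$ is uniform and
$\iota^{-1}(\Lcal_{\bm A})=\Lcal_{\bm A',\bm b}$. Lemma~\ref{lem:finite},
applied in each of the $N$ standard charts, shows that $X\cap\Lcal_{\bm A}$ is
almost surely finite.

Every point of $\P^{N-1}$ has a coordinate of largest absolute value, so
$\P^{N-1}$ is covered by the compact open set $\iota(\Ocal^{N-1})$ and its
images under permutations of the coordinates. By linearity and symmetry, it
suffices to prove (i) when $f$ vanishes outside $\iota(\Ocal^{N-1})$.

For $y,z\in\Ocal^{N-1}$, the coordinates of $(y,1)\wedge(z,1)$ are the
differences $y_i-z_i$ and the minors
\[
y_iz_j-y_jz_i=(y_i-z_i)z_j-(y_j-z_j)z_i .
\]
So $\iota$ is an isometry on $\Ocal^{N-1}$, and there it carries $\mu_Y$ to
$\mu_X$. Since $w_Y=c_n$ on $Y\cap\Ocal^{N-1}$, statement (i) is
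Theorem~\ref{thm:integral} for $Y$ and $f\circ\iota$.

For (ii), part (i) shows that $c_n\overline f$ is a probability density. As in
the proof of Theorem~\ref{thm:sampling}, every Borel set $V\subset X$ then
satisfies
\[
P(\bm\xi\in V)=c_n\,\E\big[\,\overline{1_Vf}(\bm A)\big]
=\int_Vf(x)\,\mu_X(\dd x).\qedhere
\]
\end{proof}

\end{document}
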